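\documentclass[11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\win}{\mathrm{win}}
\newcommand{\tie}{\mathrm{tie}}
\newcommand{\eps}{\varepsilon}

\title[Undecidability of a linear inequality between iid random variables]{The exact largest probability of a linear inequality between iid random variables is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
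Is there a law on $[0,\infty)$ whose independent draws satisfy $a_1X_1+\dots+a_kX_k<Y_1+\dots+Y_k$ with probability greater than $1/2$? We prove that, for every sufficiently large fixed $k$, no algorithm answers this question for all positive rational $a_1,\dots,a_k$. The same is true with one variable on the right and threshold $1/(k+1)$, and for every rational threshold in $(0,1)$ with suitable numbers of variables.

Bellec and Fritz showed that such suprema can be approximated to any precision. Zaytsev and Bellec found many of them exactly with flag algebras, and Fritz conjectured that an exact method of computation exists. Our theorem rules out such a method for general linear inequalities. It also gives inequalities whose best probability is exactly $1/2$ but which have no sharp flag certificate, at any sample size and with any pair colors. The proof encodes a pair potential on the real line in the coefficients of one inequality, and a counter machine in the potential. Along the way we show that inequalities of the ``123 theorem'' type, and the stability of finite-range pair potentials on the line, are undecidable.
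\end{abstract}

\maketitle
\tableofcontents

%======================================================================
\section{Introduction and main results}
%======================================================================

\subsection*{Many-against-many}
Let $a=(a_1,\dots,a_k)$ have positive entries, let $l\ge1$, and put $n=k+l$. We study
\begin{equation}\label{eq:S}
 S(a;l)=\sup_\mu\Prob\bigl[a_1X_1+\dots+a_kX_k<Y_1+\dots+Y_l\bigr],
\end{equation}
where the $n$ variables are independent with a common law $\mu$ on $[0,\infty)$. Think of $\mu$ as a die chosen by the house, which \emph{wins} when the inequality holds. A die with many widely separated faces lets the largest roll decide the outcome, so $S(a;l)\ge l/n$. The most basic exact question is whether any die does better.

The subject began with Fritz's question about $X_1+X_2+X_3<2X_4$ \cite{MO}. Bellec and Fritz \cite[Problem~2.1]{BF} asked for an algorithm that determines suprema over iid laws, and took one strict linear inequality as their main case. Their upper and lower bounds converge at an explicit rate \cite[Theorem~2.4 and Remark~2.5]{BF}, so \eqref{eq:S} can be computed to any precision.

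Exact values are harder. Zaytsev and Bellec \cite{ZB} proved the conjectured value $0.4006953\ldots$ for Fritz's question. They also determined the best probabilities of $X_1+X_2<cX_3$ and of $X_1+X_2+X_3<cX_4$ on several intervals of $c$. Their lower bounds repeat a pattern of atoms on separated scales, and their upper bounds are finite flag algebra certificates. These successes fit a conjecture of Fritz \cite{Fritz}, recorded in \cite[Section~1]{ZB}, that the fractal structure of near-optimal laws leads to a method of exact computation. We show that no such method covers all linear inequalities, if an exact answer is one that can be compared with a given rational number.

\subsection*{The idea}
Suppose that only two draws, $x$ and $y$, are not negligible. The chance of winning then differs from $l/n$ by a step function of $\log(x/y)$, whose jumps are set by the coefficients. We regard this function as the interaction energy of two particles on a line. If some weighted set of particles has negative energy, the house can beat $l/n$.

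The converse fails in general, because three or more draws may cooperate. We restore it by adding many very large and equally many very small coefficients. Their effects on two draws cancel outside a narrow band of ratios, while three comparable draws become unfavourable to the house. Section~\ref{sec:example} shows this on an inequality with $45$ variables.

It remains to make the existence of negative energy undecidable. We design a potential under which particles form chains that spell out computations of a counter machine. A chain has negative energy for suitable weights exactly when it runs from the start of a computation to a halt. A step function can only confine a distance to an interval, so the machine has to work correctly although every operation makes an error.

\subsection{Results}

\begin{theorem}[One inequality]\label{thm:main}
For every $\tau\in(0,1)$ there is an $n_0$ with the following property. Let $k,l\ge1$ satisfy $n=k+l\ge n_0$ and $l\le\tau n$. Then there are positive rationals $r_1,\dots,r_k$ and integers $m_1,\dots,m_k\in[-2,2]$ such that, for $a(q)=(r_1q^{m_1},\dots,r_kq^{m_k})$, the set
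\[
 \bigl\{q\in\Q_{>0}:\ S(a(q);l)>l/n\bigr\}
\]
is recursively enumerable but undecidable.
\end{theorem}

The number of variables is fixed, and the input is one rational number $q$. Three choices of $l$ are of particular interest.

\begin{corollary}[Fair games]\label{cor:fair}
For every sufficiently large fixed $k$, each of the following questions about $a\in\Q_{>0}^k$ is undecidable:
\[
 \sup_\mu\Prob\Bigl[\sum_{i=1}^ka_iX_i<\sum_{i=1}^kY_i\Bigr]=\frac12\ ?
 \qquad\qquad
 \sup_\mu\Prob\Bigl[\sum_{i=1}^ka_iX_i<Y\Bigr]=\frac1{k+1}\ ?
\]
For every rational $\tau\in(0,1)$ there are $k$ and $l$ for which it is undecidable whether $S(a;l)>\tau$.
\end{corollary}

Both halves of the approach in \cite{ZB}, the certificates and the constructions, therefore have limits.

\begin{corollary}[Certificates and constructions]\label{cor:limits}
Let $k$, $l$ and $a(q)$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
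\item For infinitely many rational $q$ we have $S(a(q);l)=l/n$, but no flag certificate in the sense of \cite[Sections~3.2 and~4.2]{ZB} gives the bound $l/n$. This holds for all sample sizes, all real ratio cutoffs and all real matrices.
\item If ZFC is consistent, then for infinitely many rational $q$ the statement $S(a(q);l)=l/n$ is true but has no proof in ZFC.
\item For every computable $g\colon\Q_{>0}\to\mathbb N$ there is a rational $q$ with $S(a(q);l)>l/n$ such that the self-similar lower bound \eqref{eq:boost} is at most $l/n$ for every starting law supported on at most $g(q)$ points.
\end{enumerate}
\end{corollary}

The 123 theorem of Alon and Yuster \cite{AY} states that iid real random variables satisfy
\begin{equation}\label{eq:123}
 \Prob[|U-V|\le2]\le3\,\Prob[|U-V|\le1].
\end{equation}
Our proof shows that inequalities of this shape are already undecidable.

\begin{theorem}[Two variables]\label{thm:123}
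There are fixed integers $d_1,\dots,d_s$ such that no algorithm decides, given rationals $q_1,\dots,q_s>1$, whether
\begin{equation}\label{eq:general123}
 \sum_{j=1}^s d_j\,\Prob\bigl[|U-V|\le\log q_j\bigr]\ge0
\end{equation}
holds for all iid real $U,V$. Equivalently, no algorithm decides whether the pair potential $\sum_jd_j\one\{|t|\le\log q_j\}$ on $\R$ is stable.
\end{theorem}

\subsection*{Related work}
\emph{Undecidable density inequalities.} Hatami and Norine \cite{HN} proved that linear inequalities between graph homomorphism densities are undecidable, and that some valid ones have no proof by the sums of squares of Razborov's flag algebras \cite{Razborov}. Their method has been adapted to other settings, such as symmetric functions \cite{ABDR}. It starts from Hilbert's tenth problem and uses signed combinations of many densities. The passage from undecidability to missing certificates in Corollary~\ref{cor:limits} is the standard one.

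\emph{Copositivity and stability.} Inequalities such as \eqref{eq:123} were linked to copositive matrices in \cite{KMM}. The same positivity condition describes stable pair potentials in statistical mechanics \cite[Section~3.2]{Ruelle}. We handle arbitrary weights with the mass-shifting argument of Motzkin and Straus \cite{MS}.

\emph{Timed automata.} Miller \cite{Miller} proved that reachability is undecidable for timed automata with irrational constants. We take from this work the idea of storing a counter as a multiple of an irrational number modulo a period. Doyen \cite{Doyen} showed that parametric timed automata remain undecidable when all constraints are strict. Section~\ref{sec:machine} gives a self-contained simulation in this spirit, with only strict constraints and with constants in $\Z\log2+\Z\log3$.

\emph{What is new here.} Our objective is the probability of one open half-space, in which each variable occurs once. There are no Boolean combinations of events and no signed sums of probabilities with which to build a reduction. Proposition~\ref{prop:transfer} shows that a half-space can nevertheless express the stability of a hard-core pair potential exactly. Proposition~\ref{prop:potential} then simulates a machine with a single kind of particle on a line.

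%======================================================================
\section{AI usage and verification}
%======================================================================

The arguments and the text of this paper were produced by an AI model. They have not been formalized, and they use no computer calculation. The main proof relies on two classical facts: counter machines recognize every recursively enumerable set \cite{Minsky}, and the convergents of a continued fraction are best approximations \cite{Khinchin}. We also use the approximation of $S$ by finitely supported laws \cite[Remark~2.5]{BF} and, for Corollary~\ref{cor:limits}, Tarski's decision procedure for the ordered field of reals \cite{Tarski}. The 123 theorem is needed only for the example.

%======================================================================
\section{From a pair potential to a linear inequality}\label{sec:transfer}
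%======================================================================

\subsection{The two largest draws}\label{sec:two}
The inequality in \eqref{eq:S} has $k$ \emph{summand} positions on the left and $l$ \emph{target} positions on the right. A \emph{tie} is the event that the two sides are equal. For every law $\nu$ with $\Prob_\nu[\tie]<1$,
\begin{equation}\label{eq:boost}
 S(a;l)\ge\frac{\Prob_\nu[\win]}{1-\Prob_\nu[\tie]} .
\end{equation}
This is the self-similar bound of \cite[Proposition~3.3]{BF}. To prove it, add to each draw from $\nu$ an independent draw from another law $\mu$, multiplied by $\eps$. As $\eps\to0$, wins persist, and ties are decided by the draws from $\mu$. Hence $S(a;l)\ge\Prob_\nu[\win]+\Prob_\nu[\tie]\,\Prob_\mu[\win]$, and we take the supremum over $\mu$. Choosing $\nu=(1-\eps)\delta_0+\eps\delta_1$ in \eqref{eq:boost} and letting $\eps\to0$ confirms that $S(a;l)\ge l/n$.

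A \emph{potential} is an even step function $\Phi\colon\R\to\R$ with finitely many steps and bounded support. A \emph{weighting} is a finitely supported function $w\colon\R\to[0,\infty)$, and its \emph{energy} is
\[
 \cE(w)=\sum_{x,y}\Phi(x-y)\,w_xw_y ,
\]
with the diagonal terms included. We call $\Phi$ \emph{stable} if every weighting has nonnegative energy. This is equivalent to the usual requirement that the interaction energy of $N$ particles be at least $-CN$.

\begin{lemma}\label{lem:iid}
A potential $\Phi$ is stable if and only if $\E\,\Phi(U-V)\ge0$ for all iid real $U,V$.
\end{lemma}

\begin{proof}
If $\Phi$ is stable, then $N$ independent copies of $U$ satisfy
\[
 0\le\E\sum_{i,j\le N}\Phi(U_i-U_j)=N\Phi(0)+N(N-1)\,\E\,\Phi(U-V).
\]
Let $N\to\infty$. For the converse, normalize a weighting to a law.
\end{proof}

Every coefficient vector defines a potential
\begin{equation}\label{eq:Psi}
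 \Psi_a(t)=\#\{i:a_i\ge1,\ |t|\le\log a_i\}-\#\{i:a_i<1,\ |t|<-\log a_i\}.
\end{equation}
For $x\ge y>0$ and $t=\log(x/y)$, checking each coefficient gives
\begin{equation}\label{eq:count}
 \sum_{i=1}^k\bigl(\one\{a_iy<x\}+\one\{a_ix<y\}\bigr)=k-\Psi_a(t).
\end{equation}
Place $x$ and $y$ in two distinct random positions, with zeros elsewhere. Among the $n(n-1)$ placements, $l(l-1)$ use two targets and win, and $l(k-\Psi_a(t))$ win with exactly one target. The chance of winning is therefore
\begin{equation}\label{eq:twopoint}
 \frac ln-\frac{l}{n(n-1)}\,\Psi_a(t).
\end{equation}

\begin{lemma}[Lower bound]\label{lem:lower}
If $\Psi_a$ is not stable, then $S(a;l)>l/n$.
\end{lemma}

\begin{proof}
Choose iid $U,V$ with $\E\,\Psi_a(U-V)=-\kappa<0$. Let $\rho$ be the law of $e^U$ and put $\nu=(1-\eps)\delta_0+\eps\rho$. Given that exactly one draw is nonzero, the chance of winning is $l/n$. Given that exactly two are, it is the mean of \eqref{eq:twopoint}. So
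\[
 \Prob_\nu[\win]-\frac ln\,\Prob_\nu[\text{some draw is nonzero}]=\frac{l\kappa}2\,\eps^2+O(\eps^3),
\]
which is positive for small $\eps$. A sample of zeros is a tie, so \eqref{eq:boost} gives the claim.
\end{proof}

For values $x_1>\dots>x_n>0$, let $\pi(x)$ be the chance of winning when they are assigned to the $n$ positions in uniformly random order.

\begin{lemma}[Upper bound]\label{lem:upper}
Let $n\ge3$ and let $\Phi$ be stable. Suppose that
\begin{equation}\label{eq:pointwise}
 \pi(x)\le\frac ln-\frac{l}{n(n-1)}\,\Phi(t),\qquad t=\log(x_1/x_2),
\end{equation}
for all $x$ such that $t$ lies outside some finite set. Then $S(a;l)=l/n$.
\end{lemma}

\begin{proof}
Winning is an open condition. By Fatou's lemma, adding small independent uniform noise reduces the problem to atomless laws $\mu$ on $(0,\infty)$, as in \cite[Section~3.1]{ZB}. Let $x$ be the sorted sample. Then $\Prob_\mu[\win]=\E\,\pi(x)$, and $t$ almost surely avoids the finite set. Given $x_3$, the unordered pair $\{x_1,x_2\}$ is distributed as two independent draws from $\mu$ conditioned on $(x_3,\infty)$. Lemma~\ref{lem:iid} gives $\E[\Phi(t)\mid x_3]\ge0$, and averaging \eqref{eq:pointwise} finishes the proof.
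\end{proof}

\subsection{A small example}\label{sec:example}
Take one target and the $44$ coefficients
\[
 a=\bigl(2,2,2,\tfrac14,\ \underbrace{8,\dots,8}_{20},\ \underbrace{\tfrac18,\dots,\tfrac18}_{20}\bigr).
\]
The last forty coefficients cancel in \eqref{eq:Psi} except at one distance:
\[
 \Psi_a(t)=3\cdot\one\{|t|\le\log2\}-\one\{|t|<\log4\}+20\cdot\one\{|t|=\log8\}.
\]

\begin{proposition}
We have $S(a;1)=1/45$. If $a'$ is obtained by deleting one coefficient $2$, then $S(a';1)>1/44$.
\end{proposition}

\begin{proof}
The potential $\Psi_a$ is stable by \eqref{eq:123}. We check \eqref{eq:pointwise} with $\Phi=\Psi_a$. Let $K$ be the number of values exceeding $x_1/8$. Only these values can win as the target. If $K\le2$, replacing $x_3,\dots,x_n$ by zero can only help the house, so \eqref{eq:twopoint} gives \eqref{eq:pointwise}.

If $K\ge3$, a win requires that the target is one of the $K$ largest values and that none of the other $K-1$ receives a coefficient $8$. Since $t<\log8$, we have $\Psi_a(t)\le2$, and
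\[
 45\,\pi(x)\le K\Bigl(\frac{24}{44}\Bigr)^{K-1}\le\frac{108}{121}<1-\frac2{44}\le1-\frac{\Psi_a(t)}{44}.
\]
Lemma~\ref{lem:upper} gives the first claim. For $a'$, unit weights at $0$, $\log3$ and $\log9$ have energy $3-4=-1$, so Lemma~\ref{lem:lower} applies.
\end{proof}

\subsection{The general method}\label{sec:general}
With several targets there is a new difficulty: small draws can now help the house, by turning a narrow loss into a win. We prevent this by raising the potential on one side of each jump.

A \emph{hard-core potential} of \emph{height} $h\ge1$ is an integer-valued potential $\Phi$ of the following form. It has an odd number $s$ of \emph{breakpoints} $3\le b_1<\dots<b_s$, with consecutive breakpoints at least $1$ apart, and
\[
 \Phi=h\quad\text{on}\quad[0,b_1]\cup[b_2,b_3]\cup\dots\cup[b_{s-1},b_s].
\]
On each open interval between these closed intervals, $\Phi$ is a constant in $[-h,0]$, and $\Phi=0$ beyond $b_s$. Distances at which $\Phi=h$ are \emph{forbidden}. A weighting is \emph{admissible} if no two distinct points of its support are at a forbidden distance.

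Fix $\tau\in(0,1)$ and put
\[
 \eta=\frac{1-\tau}3,\qquad H=\lceil2h/\eta\rceil,\qquad b_0=\log3,\qquad
 \widetilde\Phi(t)=\Phi(t)+H\cdot\one\{|t|>b_0,\ \Phi(t)=h\}.
\]
For $0\le j\le s$ let $\Delta_j=\widetilde\Phi(b_j-)-\widetilde\Phi(b_j+)$. Then $0<|\Delta_j|\le H+2h$, and on the higher side of each $b_j$ the value of $\widetilde\Phi$ is $h+H$. Put $m=\sum_j|\Delta_j|$. Since $\sum_j\Delta_j=h$, we have $m\equiv h\pmod2$.

Let $k\equiv h\pmod 2$, $M=(k-m)/2$ and $B\ge10e^{b_s}$. Define $a$ by the following table.
\begin{center}
\begin{tabular}{lll}
\toprule
kind & coefficient & number of copies\\
\midrule
large & $n^2B$ & $M$\\
middle & $e^{b_j}$ if $\Delta_j>0$, and $e^{-b_j}$ if $\Delta_j<0$ & $|\Delta_j|$, for $0\le j\le s$\\
small & $1/B$ & $M$\\
\bottomrule
\end{tabular}
\end{center}
For $|t|\notin\{b_0,\dots,b_s\}$, the middle coefficients contribute exactly $\widetilde\Phi(t)$ to \eqref{eq:Psi}, and so
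\begin{equation}\label{eq:band}
 \Psi_a(t)=\widetilde\Phi(t)+M\cdot\one\{\log B\le|t|\le\log(n^2B)\}.
\end{equation}

\begin{proposition}[Transfer]\label{prop:transfer}
There is an $n_0$, depending only on $\tau$, $h$ and $s$, such that the following holds when $n=k+l\ge n_0$ and $1\le l\le\tau n$.
\begin{enumerate}
\item If $\Phi$ is stable, then $S(a;l)=l/n$.
\item If some admissible weighting has negative energy, and no distance between points of its support lies in $[\log B,\log(n^2B)]$, then $S(a;l)>l/n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $k\ge3\eta n$ and $m\le(s+1)(H+2h)$. So for large $n$,
\begin{equation}\label{eq:large}
 M\ge\eta n\ge m,\qquad M^2-m^2\ge(n-2)(m+h).
\end{equation}
This determines $n_0$. By \eqref{eq:band}, the weighting in (2) has the same energy for $\Psi_a$ as for $\Phi$. Thus (2) follows from Lemma~\ref{lem:lower}.

For (1) we prove \eqref{eq:pointwise} whenever $t\notin\{b_0,\dots,b_s\}$. Let $K$ be the number of values exceeding $x_1/(nB)$, and call these the \emph{leading} values. The other values add less than $x_1/B$ to the right side. A win has two necessary conditions.
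\begin{itemize}
\item No leading value receives a large coefficient. Otherwise the left side exceeds $nx_1$.
\item Some leading value is a target. Otherwise the left side is at least $x_1/B$, and the right side is smaller.
\end{itemize}
Let $u=M+m$ be the number of small and middle positions, and write $(u)_K$ for the falling factorial. The two conditions hold with probability
\[
 f(K)=\frac{(l+u)_K-(u)_K}{(n)_K},
\]
so $\pi(x)\le f(K)$.

\emph{One leading value.} Here $t\ge\log(nB)>b_s$, so $\Phi(t)=0$. Also $f(1)=l/n$, which gives \eqref{eq:pointwise}.

\emph{At least three leading values.} For $1\le K<n$, conditioning on the position of one more value gives
\[
 f(K+1)-f(K)=\frac{l\,(u)_K-M\bigl((l+u)_K-(u)_K\bigr)}{(n)_{K+1}}
 \le\frac{l\,(u)_{K-1}\,(u-KM)}{(n)_{K+1}} .
\]
The inequality uses $(u)_K\le u\,(u)_{K-1}$ and $(l+u)_K-(u)_K\ge Kl\,(u)_{K-1}$, where the last expression counts assignments with exactly one target. The bound equals $lm/(n)_2$ for $K=1$ and $-l(M^2-m^2)/(n)_3$ for $K=2$, and it is nonpositive for $K\ge3$. Hence, for $K\ge3$, \eqref{eq:large} gives
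\[
 f(K)\le\frac ln+\frac l{n(n-1)}\Bigl(m-\frac{M^2-m^2}{n-2}\Bigr)\le\frac ln-\frac{lh}{n(n-1)}.
\]
Since $\Phi\le h$, this gives \eqref{eq:pointwise}.

\emph{Exactly two leading values.} We sum the conditional chance of winning over the $n(n-1)$ placements of $x_1$ and $x_2$. Placements with a large coefficient or without a target contribute nothing. Two targets contribute at most $l(l-1)$. One target and one small coefficient contribute at most $2lM$.

The remaining placements use one target and one middle coefficient. Let $\Omega$ be the sum of the conditional chances over the $2m$ such placements that use a given target position. Then
\[
 n(n-1)\,\pi(x)\le l(l-1)+l\,(2M+\Omega).
\]
Since $2M+m=k$, it suffices to prove $\Omega\le m-\Phi(t)$.

By \eqref{eq:count}, exactly $m-\widetilde\Phi(t)$ of these $2m$ placements win when the nonleading values are replaced by zero. Any other placement has a chance of winning only if it is a \emph{near miss}, meaning that its left side exceeds or equals its right side by less than $x_1/B$ after this replacement. If there is no near miss, then $\Omega\le m-\widetilde\Phi(t)\le m-\Phi(t)$.

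A near miss with coefficient $c$ has one of two forms.
\begin{itemize}
\item The target is $x_1$ and $0\le cx_2-x_1<x_1/B$. Then $c\ge1$, so $c=e^{b_j}$ with $\Delta_j>0$, and $0<b_j-t<1/B$.
\item The target is $x_2$ and $0\le cx_1-x_2<x_1/B$. Then $c<1+1/B<3$, so $c=e^{-b_j}$ with $\Delta_j<0$. Moreover $1>e^{b_j-t}>1-e^{b_j}/B\ge9/10$.
\end{itemize}
In both cases $t$ is less than $1/2$ away from $b_j$ and on its higher side. The points $b_0,\dots,b_s$ are at least $1$ apart, so $j$ is unique and $\widetilde\Phi(t)=h+H$. There are at most $|\Delta_j|\le H+2h$ near misses.

A near miss remains a loss if $x_3$ receives a large coefficient. In that case the nonleading values add at least $n^2Bx_3$ to the left side and at most $nx_3$ to the right side. This happens with conditional probability $M/(n-2)\ge\eta$. Therefore
\[
 \Omega\le m-(h+H)+(1-\eta)(H+2h)\le m+h-\eta H\le m-h\le m-\Phi(t).
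\]
This proves \eqref{eq:pointwise} in all cases, and Lemma~\ref{lem:upper} gives (1).
\end{proof}

%======================================================================
\section{Counter machines with strict inequalities only}\label{sec:machine}
%======================================================================

\subsection{Drift systems}
A \emph{drift system} with $d$ registers consists of the following data.
\begin{itemize}
\item A finite set $\Sigma$ of states with a transition relation $\to$.
\item A \emph{start state} $\sigma_*$, which no transition enters, and a set of \emph{final states} other than $\sigma_*$, which no transition leaves.
\item For each $\sigma\in\Sigma$ and $1\le i\le d$, an open interval $G_{\sigma,i}$, the \emph{guard}, and a real number $\gamma_{\sigma,i}$, the \emph{shift}.
\end{itemize}
A \emph{run} is a path $\sigma_*=\sigma_0\to\dots\to\sigma_T$ ending in a final state, together with real numbers $R_i(t)$ such that
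\begin{equation}\label{eq:run}
 R_i(t)\in G_{\sigma_t,i}\quad(0\le t\le T),\qquad
 R_i(t)-R_i(t-1)>\gamma_{\sigma_t,i}\quad(1\le t\le T).
\end{equation}
Every update thus makes a positive error of uncontrolled size.

From now on put $\alpha=\log2$, $\beta=\log3$ and $\Gamma=\Z\alpha+\Z\beta$. The ratio $\alpha/\beta$ is irrational. For $N\ge1$ let $\theta_N\in(0,\beta)$ be the residue of $N\alpha$ modulo $\beta$. Call $N$ a \emph{record} if
\begin{equation}\label{eq:record}
 \theta_N\le|v\alpha-j\beta|\qquad\text{for all integers }j\text{ and }1\le v\le N.
\end{equation}
The convergents of $\alpha/\beta$ are best approximations and lie alternately below and above it, so there are infinitely many records. Condition \eqref{eq:record} can be decided by comparing rational numbers. We can therefore list the records in increasing order. Let $\mathcal U$ be the set of records whose place in this list is the index of a halting Turing machine. It is recursively enumerable and undecidable.

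\begin{proposition}\label{prop:drift}
There are drift systems $\cD_\theta$, for $0<\theta<\beta$, with $d\ge4$ registers and the following properties.
\begin{enumerate}
\item The states, transitions and shifts do not depend on $\theta$. The shifts lie in $\Gamma\cap(-2\beta,2\beta)$.
\item Each guard is a subinterval of $(-2\beta,2\beta)$ of length at least $\beta$. Each endpoint is a fixed element of $\Gamma$ or one of the functions $\theta$, $-\theta$, $-2\theta$.
\item If $N$ is a record, then $\cD_{\theta_N}$ has a run if and only if $N\in\mathcal U$.
\end{enumerate}
\end{proposition}

\subsection{The construction}
A counter machine has finitely many control states and counters $v_1,\dots,v_r\in\Z_{\ge0}$. In a nonhalting control state $\kappa$ it reads the set $Z=\{i:v_i=0\}$. The pair $(\kappa,Z)$ determines the next control state and a vector $\delta\in\{-1,0,1\}^r$ that is added to the counters, with $\delta_i\ge0$ for $i\in Z$. By \cite{Minsky} we can fix a machine that halts from the counter values $(N,0,\dots,0)$ exactly when $N\in\mathcal U$. We may assume that its initial control state $\kappa_0$ is nonhalting.

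We represent a counter value $v$ by a number congruent to $v\alpha$ modulo $\beta$. Each counter has four registers $y_i^+,y_i^-,z_i^+,z_i^-$, so $d=4r$. The $y$ registers will certify that the counter is nonzero, and the $z$ registers that it is zero.

The states other than $\sigma_*$ are the triples $(\kappa,Z,\zeta)$, where $\kappa$ is a control state, $Z\subseteq\{1,\dots,r\}$, and each coordinate of $\zeta\in\R^r$ lies in $\{0,\pm\alpha\}+\{0,\pm\beta\}$. Such a state is final if $\kappa$ is halting. Its shifts are $\zeta_i$ for $y_i^+$ and $z_i^+$, and $-\zeta_i$ for $y_i^-$ and $z_i^-$. The start state carries the pair $(\kappa_0,\{2,\dots,r\})$ and has zero shifts.

There is a transition from a nonfinal state carrying $(\kappa,Z)$ to $(\kappa',Z',\zeta)$ when the machine's step from $(\kappa,Z)$ leads to $\kappa'$, and its vector $\delta$ satisfies, for every $i$,
\begin{equation}\label{eq:transition}
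 \zeta_i\in\delta_i\alpha+\{0,\pm\beta\},\qquad\text{and}\qquad i\notin Z'\ \text{ if }\delta_i=1 .
\end{equation}
The guards are $(-2\beta,2\beta)$ intersected with the conditions below.
\begin{center}
\begin{tabular}{llcccc}
\toprule
state & counter & $y_i^+$ & $y_i^-$ & $z_i^+$ & $z_i^-$\\
\midrule
$\sigma_*$ & $i=1$ & $>\theta$ & $>-\theta$ & $>0$ & $>-2\theta$\\
$\sigma_*$ & $i\ge2$ & $>0$ & $>0$ & & \\
$(\kappa,Z,\zeta)$ & $i\notin Z$ & $<\beta$ & $<0$ & $>0$ & $>-\beta$\\
$(\kappa,Z,\zeta)$ & $i\in Z$ & & & $<0$ & $<0$\\
\bottomrule
\end{tabular}
\end{center}

\begin{proof}[Proof of Proposition~\ref{prop:drift}]
Properties (1) and (2) are immediate. Let $N$ be a record and $\theta=\theta_N$.

\emph{A halting computation gives a run.} Suppose that the machine halts after $T$ steps, with counter values $v_i(t)$. Let $\xi_i(t)\in[0,\beta)$ be the residue of $v_i(t)\alpha$. It vanishes exactly when $v_i(t)=0$. For $t\ge1$, let $\sigma_t$ consist of the true control state, the true zero set and $\zeta=\xi(t)-\xi(t-1)$. These states satisfy \eqref{eq:transition}.

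Choose $\eps>0$ so that $(T+1)\eps$ is smaller than the distance from every nonzero $\xi_i(t)$ to $\{0,\beta\}$, and put
\[
 y_i^\pm(t)=\pm\xi_i(t)+(t+1)\eps,\qquad z_i^\pm(t)=\pm\xi_i(t)-(T+1-t)\eps .
\]
Each increment exceeds its shift by $\eps$, and all the guards hold.

\emph{A run gives a halting computation.} Take a run, and write $Z(t)$ and $\zeta(t)$ for the data in its states. Put $\xi(0)=(\theta,0,\dots,0)$ and $\xi(t)=\xi(t-1)+\zeta(t)$. By \eqref{eq:run}, the four errors $y_i^\pm(t)\mp\xi_i(t)$ and $z_i^\pm(t)\mp\xi_i(t)$ increase with $t$. The start guards then give, for all $t$,
\begin{equation}\label{eq:errors}
 y_i^\pm(t)>\pm\xi_i(t),\qquad z_1^\pm(t)>\pm\xi_1(t)-\theta .
\end{equation}

We show by induction that $\sigma_t$ carries the true control state and the true zero set of the computation from $(N,0,\dots,0)$. This is clear for $t=0$. Suppose it holds before time $t$. Then the first $t$ transitions follow the machine. So the control state at time $t$ is correct, and $\xi_i(t')\equiv v_i(t')\alpha\pmod\beta$ for all $t'\le t$.

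If $i\notin Z(t)$, the guards on $y_i^\pm$ and \eqref{eq:errors} give $0<\xi_i(t)<\beta$. Hence $v_i(t)\ne0$.

If $i\in Z(t)$, the guards give $z_i^+(t)<0$ and $z_i^-(t)<0$. Suppose that $v=v_i(t)$ is positive. If $v\le v_i(0)$, then $i=1$ and $v\le N$. Now \eqref{eq:errors} gives $|\xi_1(t)|<\theta$, contradicting \eqref{eq:record}.

If $v>v_i(0)$, let $t'\le t$ be the first time at which counter $i$ equals $v$. It was incremented at that step, so $i\notin Z(t')$ by \eqref{eq:transition}. In particular $t'<t$, and the guards give $z_i^+(t')>0$ and $z_i^-(t')>-\beta$. Write $\xi_i(t)=\xi_i(t')+j\beta$ with $j\in\Z$. Since the errors increase,
\[
 z_i^+(t)>z_i^+(t')+j\beta>0\quad\text{if }j\ge0,\qquad
 z_i^-(t)>z_i^-(t')-j\beta>0\quad\text{if }j\le-1 .
\]
Either case is a contradiction. Thus $v_i(t)=0$, which completes the induction. The run ends in a final state, so the machine halts.
\end{proof}

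%======================================================================
\section{From a drift system to a pair potential}\label{sec:potential}
%======================================================================

Fix $\cD_\theta$ and put $p=d+1$. One time step will occupy $p$ consecutive particles: a reference particle and one particle for each register. The rough lengths of the gaps between particles encode the states. The deviations from these lengths encode the registers.

\subsection{Letters and words}
A \emph{letter} is a pair $(\sigma,j)\in\Sigma\times\Z/2p\Z$, and $j$ is its \emph{phase}. Make the letters into a directed graph with the arcs
\[
 (\sigma,j)\to(\sigma,j+1)\ \text{ if }j\not\equiv-1\!\!\pmod p,\qquad
 (\sigma,j)\to(\sigma',j+1)\ \text{ if }j\equiv-1\!\!\pmod p\text{ and }\sigma\to\sigma'.
\]
The \emph{opening} letter is $(\sigma_*,0)$, and it has no incoming arc. The \emph{closing} letters are the $(\sigma,j)$ with $\sigma$ final and $j\equiv-1\pmod p$, and they have no outgoing arc. Opening and closing letters are called \emph{heavy}.

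A \emph{word} is a directed walk with between $1$ and $p$ letters. Its phases are distinct and form a proper arc of the cycle $\Z/2p\Z$. Hence a word is determined by its set of letters.

Number the letters $0,\dots,A-1$ and put $E=(p+1)^A$. Let $D\ge5(p+2)\beta$ be an integer multiple of $\beta$. Give the letter with number $\iota$ the \emph{nominal length} $D\bigl(E+(p+1)^\iota\bigr)$, and put $L=(p+1)DE$. For a sequence $W$ of letters, let $\lambda(W)$ be the sum of their nominal lengths. If $W$ has at most $p$ letters, then $\lambda(W)\le L-D$, and the digits of $\lambda(W)/D$ in base $p+1$ determine the multiset of letters.

Each word $W$ receives an open interval $I_W\subseteq(-5\beta,5\beta)$. Let $(\sigma,j)$ be its first letter, let $i\in\{0,\dots,d\}$ be the residue of $j$ modulo $p$, and let $\sigma'$ be the state in its last letter.
\begin{center}
\begin{tabular}{llll}
\toprule
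start & number of letters & $I_W$ & meaning\\
\midrule
$i=0$ & $|W|<p$ & $G_{\sigma,|W|}$ & a register obeys its guard\\
$i=0$ & $|W|=p$ & $(-5\beta,0)$ & the reference drifts down\\
$i\ge1$ & $|W|=p$ & $(\gamma_{\sigma',i},5\beta)$ & register $i$ is updated\\
$i\ge1$ & $|W|<p$ & $(-5\beta,5\beta)$ & no further condition\\
\bottomrule
\end{tabular}
\end{center}
Put $J_W=\lambda(W)+I_W$. These intervals have length at least $1$, are at least $1$ apart, and lie in $(DE,L-1)$. For one-letter words they lie in $(DE,2DE)$. Define an even function $\Phi$ by setting, for $x\ge0$,
\begin{equation}\label{eq:Phi}
 \Phi(x)=\begin{cases}
 -20&\text{if $x\in J_W$ and $W$ is a single heavy letter},\\
 -12&\text{if $x\in J_W$ and $W$ is any other single letter},\\
 0&\text{if $x\in J_W$ and $|W|\ge2$, or if $x>L$},\\
 25&\text{otherwise}.
 \end{cases}
\end{equation}
This is a hard-core potential of height $25$. Its breakpoints are $L$ and the endpoints of the $J_W$. Their number does not depend on $D$ or $\theta$.

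\begin{proposition}\label{prop:potential}
If $\cD_\theta$ has no run, then $\Phi$ is stable. If $\cD_\theta$ has a run, then some admissible weighting has negative energy, and every distance between points of its support differs from a multiple of $D$ by less than $5\beta$.
\end{proposition}

\subsection{No run: The potential is stable}
Suppose that $\cD_\theta$ has no run.

\subsubsection{Reduction to admissible weightings}
Fix a finite set of points. Among the weightings of total mass $1$ on this set, take one of least energy, and among those one of smallest support. Suppose that two points $x,y$ of its support are at a forbidden distance. Moving mass $\eps$ from $x$ to $y$ changes the energy by a polynomial in $\eps$ with quadratic coefficient $2\Phi(0)-2\Phi(x-y)=0$. By minimality this polynomial vanishes. We can then remove one of the two points without changing the energy, a contradiction. So it suffices to show that admissible weightings have nonnegative energy.

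\subsubsection{Chains spell walks}
Consider the support of an admissible weighting. Call a pair of its points a \emph{link} if $\Phi$ is negative at their distance. All distances exceed $DE$, and links are shorter than $2DE$, so links join consecutive points. The support therefore splits into \emph{chains} of linked points. Distinct points that are not linked contribute zero, so the energy is the sum of the energies of the chains. An isolated point has positive energy.

Each link has the letter whose interval contains its length. Consider at most $p$ consecutive links of a chain, with letter sequence $W'$. Their total length differs from $\lambda(W')$ by less than $5p\beta<D$, so it is less than $L$. It is not forbidden, and hence lies in $J_W$ for some word $W$. Then $|\lambda(W)-\lambda(W')|<5(p+1)\beta<D$. Both numbers are multiples of $D$, so they are equal. Thus $W'$ is a rearrangement of $W$.

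Applied to two links, this shows that neighbouring letters are joined by an arc, in one direction or the other. If the direction changed somewhere, three consecutive letters would contain a repeated phase. This is impossible for a rearrangement of a word. After reflecting the chain if necessary, its letters therefore form a directed walk. In particular, each $W'$ above is itself a word, so $W'=W$, and the total length of these links lies in $J_{W'}$.

\subsubsection{A chain has at most one heavy link}
In a directed walk, the opening letter can only be first and a closing letter can only be last. Suppose that a chain has both. Its letters are then $(\sigma_{\lfloor j/p\rfloor},j)$ for $0\le j<p(T+1)$, where $\sigma_*=\sigma_0\to\dots\to\sigma_T$ and $\sigma_T$ is final. Write its points in increasing order as
\begin{equation}\label{eq:points}
 x_j=\lambda(\text{the first $j$ letters})+u_j,\qquad0\le j\le p(T+1).
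\end{equation}
If $0<j'-j\le p$, then $u_{j'}-u_j\in I_W$, where $W$ is the word between $x_j$ and $x_{j'}$. Put $R_i(t)=u_{pt+i}-u_{pt}$. The first row of the table gives $R_i(t)\in G_{\sigma_t,i}$. The second and third rows give
\[
 R_i(t)-R_i(t-1)=\bigl(u_{pt+i}-u_{p(t-1)+i}\bigr)-\bigl(u_{pt}-u_{p(t-1)}\bigr)>\gamma_{\sigma_t,i}.
\]
This is a run, contrary to our assumption.

\subsubsection{The sum of squares}
A chain thus has at most one heavy link, and that link is at an end. Number the weights $w_0,\dots,w_F$ from that end, or from either end if there is no heavy link. The energy of the chain is at least
\[
 25\sum_{j=0}^Fw_j^2-40w_0w_1-24\sum_{j=1}^{F-1}w_jw_{j+1}
 =(5w_0-4w_1)^2+\sum_{j=1}^{F-1}(3w_j-4w_{j+1})^2+9w_F^2\ge0 .
\]
This proves the first half of Proposition~\ref{prop:potential}.

\subsection{A run gives negative energy}
Take a run and put $F=p(T+1)$. Define $x_0,\dots,x_F$ by \eqref{eq:points}, using the letters of the run and
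\[
 u_{pt}=-t\eps\quad(0\le t\le T+1),\qquad
 u_{pt+i}=R_i(t)-t\eps\quad(0\le t\le T,\ 1\le i\le d).
\]
The inequalities \eqref{eq:run} are strict and $|R_i(t)|<2\beta$. So for small $\eps>0$ all differences $u_{j'}-u_j$ lie in $(-5\beta,5\beta)$, and all conditions in the table hold. Points at most $p$ gaps apart are therefore at a distance in the interval $J_W$ of the word between them. Points more than $p$ gaps apart are at a distance greater than $(p+1)DE=L$. Hence no distance is forbidden, and each differs from a multiple of $D$ by less than $5\beta$.

The points form one chain whose first and last links are heavy. For any weights its energy is
\[
 (5w_0-4w_1)^2+\sum_{j=1}^{F-2}(3w_j-4w_{j+1})^2+(4w_{F-1}-5w_F)^2-7w_{F-1}^2 .
\]
Take $w_j=(3/4)^j$ for $1\le j\le F-1$, with $w_0=\frac45w_1$ and $w_F=\frac45w_{F-1}$. The bracketed terms vanish and the energy is $-7(3/4)^{2(F-1)}<0$. This completes the proof of Proposition~\ref{prop:potential}. \qed

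%======================================================================
\section{Proofs of the main results}\label{sec:proofs}
%======================================================================

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s$ be the number of breakpoints of \eqref{eq:Phi}. Choose $n_0$ so that Proposition~\ref{prop:transfer} applies for $\tau$, for this $s$, and for both heights $25$ and $50$. Given $k$ and $l$, fix an integer multiple $D$ of $\beta$ with
\[
 D\ge5(p+2)\beta,\qquad D\ge10\beta+2\log n,
\]
and put $B=3^5e^L$. The last breakpoint is $b_s=L$, so $B\ge10e^{b_s}$. Apply the construction of Section~\ref{sec:general} to $\Phi$ if $k$ is odd, and to $2\Phi$ if $k$ is even.

Each breakpoint is a fixed element of $\Gamma$ plus one of $0,\theta,-\theta,-2\theta$. The order of the breakpoints and the jumps $\Delta_j$ do not depend on $\theta$. With $q=e^\theta$, the coefficient vector therefore has the form $a(q)$ stated in the theorem.

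Let $N$ be a record and $\theta=\theta_N$. Then $q=2^N/3^j$, where $j$ is the integer with $1<2^N/3^j<3$, so $q$ is a rational number computable from $N$. If $N\notin\mathcal U$, Propositions~\ref{prop:drift} and~\ref{prop:potential} show that $\Phi$ is stable. Proposition~\ref{prop:transfer}(1) then gives $S(a(q);l)=l/n$.

If $N\in\mathcal U$, take the weighting from Proposition~\ref{prop:potential}. Since $L$ is a multiple of $D$, its distances avoid
\[
 [L+5\beta,\ L+D-5\beta]\ \supseteq\ [\log B,\ \log(n^2B)].
\]
Proposition~\ref{prop:transfer}(2) gives $S(a(q);l)>l/n$. An algorithm for the set in the theorem would thus decide $\mathcal U$, which is impossible.

Finally, finitely supported laws approach the supremum \cite[Remark~2.5]{BF}. Since the inequality is strict, their atoms and masses can be taken rational. So $S(a(q);l)>l/n$ holds exactly when such a rational law wins with probability greater than $l/n$. This shows that the set is recursively enumerable.
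\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fair}]
Recall that $S(a;l)\ge l/n$. For the first two questions take $\tau=1/2$, with $l=k$ and $l=1$ respectively. For a rational threshold $\tau$, let $n$ be a large multiple of its denominator and take $l=\tau n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limits}]
By Theorem~\ref{thm:main}, the set $\mathcal Q=\{q\in\Q_{>0}:S(a(q);l)=l/n\}$ is not recursively enumerable. Every recursively enumerable subset of $\mathcal Q$ therefore omits infinitely many of its elements.

(1) Fix the sample size, the flag families and the number of cutoffs. There are finitely many candidate sign patterns, and each determines its objective value and its flag counts. Realizability of a pattern is a first-order condition on the cutoffs. So the existence of cutoffs and positive semidefinite matrices that give every realizable pattern a value at most $l/n$ is a first-order sentence over $\R$. Tarski's theorem decides it. Running through all choices enumerates the $q$ that have a certificate, and these form a subset of $\mathcal Q$.

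(2) If $q\notin\mathcal Q$, a finite rational law witnesses $S(a(q);l)>l/n$, and ZFC proves this. By consistency, the $q$ for which ZFC proves $S(a(q);l)=l/n$ form a subset of $\mathcal Q$. This subset is recursively enumerable.

(3) Tarski's theorem decides whether some law on at most $g(q)$ points makes the right side of \eqref{eq:boost} greater than $l/n$. If such a law existed for every $q\notin\mathcal Q$, this test would decide $\mathcal Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:123}]
Fix $D$, let $N$ be a record, and let $\Phi$ be the potential \eqref{eq:Phi} for $\theta=\theta_N$. Put $q_j=e^{b_j}$ and $d_j=\Phi(b_j-)-\Phi(b_j+)$ for $1\le j\le s$. The $q_j$ are rationals computable from $N$, and the $d_j$ do not depend on $N$. The left side of \eqref{eq:general123} is $\E\,\Phi^*(U-V)$, where
\[
 \Phi^*(t)=\sum_jd_j\one\{|t|\le b_j\}=\lim_{\eps\downarrow0}\Phi\bigl((1-\eps)t\bigr).
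\]
If $N\notin\mathcal U$, then $\Phi$ is stable. The displayed limit shows that $\Phi^*$ is stable too. If $N\in\mathcal U$, the admissible weighting of Proposition~\ref{prop:potential} avoids all breakpoints, so it also has negative energy for $\Phi^*$. By Lemma~\ref{lem:iid}, \eqref{eq:general123} holds for all iid $U,V$ exactly when $N\notin\mathcal U$.
\end{proof}

%======================================================================
\section{Open problems}
%======================================================================

\subsection{Few variables and equal coefficients}
Our $n_0$ depends on the size of a universal machine and is very large. What is the least number of variables for which the problem is undecidable? The proof also needs unequal coefficients. It leaves open whether $\sup_\mu\Prob[X_1+\dots+X_k<cX_{k+1}]$ can be computed exactly, and it does not settle the staircase questions of \cite[Section~7]{ZB}.

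\subsection{Algebraic values}
The exact values found in \cite{ZB} are algebraic. Is $S(a;l)$ algebraic for every rational $a$? Theorem~\ref{thm:main} does not exclude this, but it shows that no algorithm could produce the minimal polynomial.

\subsection{Laws on the whole line}
For real-valued laws the nontrivial inequalities are those whose coefficients sum to zero \cite[Section~3]{BF}. Our padding is far from this case. Does undecidability persist there?

\subsection{Integer radii}
Theorem~\ref{thm:123} uses two incommensurable lengths to store the counters. Is \eqref{eq:general123} decidable when all the radii are integers, as they are in the 123 theorem?

\end{document}
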